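\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\Prob}[1]{\operatorname{Prob}\left[#1\right]}
\newcommand{\gd}{\mathcal{G}}
\newcommand{\pd}{P_s(d)}
\newcommand{\ed}{E(d)}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Singular $0/1$-matrices and random hyperplanes:\\
a short proof of the Voigt--Ziegler formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Write $\pd$ for the singularity probability of a uniformly random
$d\times d$ matrix with entries $0$ and $1$, and $\ed$ for the average
number of cube vertices in the span of $d-1$ linearly independent vertices
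of the $d$-cube. Voigt and Ziegler showed that
$\pd=\bigl(2^{-d}\ed+\frac{d^2}{2^{d+1}}\bigr)(1+o(1))$.

We give a short proof, with relative error $O(1/\log d)$. It needs no prior
upper bound on $\pd$ and no classification of matrices by rank. The only
result it quotes is Sperner's theorem.
\end{abstract}

\section{Introduction}

The study of random $0/1$-polytopes (see \cite{Zie}) soon leads to the
problem of how far random vertices of the cube $[0,1]^d$ are from general
position. If one of the vertices is placed at the origin, there are two
natural ways to ask this.
\begin{itemize}
\item How large is
\[
\pd\ :=\ \Prob{\det(M)=0}
\]
for a matrix $M$ drawn uniformly from $\{0,1\}^{d\times d}$?
\item On average, how many vertices of the cube lie on the hyperplane
spanned by $d-1$ linearly independent $0/1$-vectors?
\end{itemize}

The first question has a long history. Koml\'os \cite{Kom} proved that
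$\pd\to0$, Kahn, Koml\'os \& Szemer\'edi \cite{KKS} that the decay is
exponential, and Tikhomirov \cite{Tik} that $\pd=(\frac12+o(1))^d$. The
conjectured formula $\pd=d^22^{-d}(1+o(1))$ appears as part of
Corollary~1.2 in a recent preprint by Hu, Song \& Wu \cite{HSW}.

Voigt \& Ziegler \cite{VZ} showed that an asymptotic answer to either
question yields one to the other. To state their result, let $\gd$ be the
collection of linearly independent $(d-1)$-element subsets of $\{0,1\}^d$,
and put
\[
v(G)\ :=\ \bigl|\operatorname{span}(G)\cap\{0,1\}^d\bigr|,
\qquad
\ed\ :=\ \frac1{|\gd|}\sum_{G\in\gd}v(G).
\]
The purpose of this paper is a simple proof of the following theorem, which
is \cite[Theorem~1.1]{VZ} with the error term $o(1)$ made explicit.

\begin{theorem}\label{main}
As $d\to\infty$,
\[
\pd\ =\ \left(\frac{\ed}{2^d}+\frac{d^2}{2^{d+1}}\right)
\left(1+O\Bigl(\frac1{\log d}\Bigr)\right).
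\]
\end{theorem}

Multiplication by $2^d$ gives the equivalence noted in \cite{VZ}.

\begin{corollary}
The statements $\pd=\frac{d^2}{2^d}(1+o(1))$ and
$\ed=\frac{d^2}{2}(1+o(1))$ imply each other.
\end{corollary}

The proof in \cite{VZ} divides the singular matrices into four classes,
according to their rank and the size of their smallest dependent set of
columns, and establishes six counting estimates. It invokes the exponential
bound of \cite{KKS}. Matrices of rank at most $d-2$ require three further
cases, which involve rows as well as columns, and a comparison of each rank
with the next.

Today one could also approach the theorem through much deeper results. One
is the sharp formula of \cite{HSW}, which rests on Fourier analysis and
Tikhomirov's inversion of randomness. Another is the asymptotic probability
that $d-1$ random vectors are dependent, which Xie \cite{Xie} determined for
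$\pm1$-vectors using the work of Jain, Sah \& Sawhney \cite{JSS1,JSS2}.

Our proof uses none of this. We condition on whether the first $d-1$ columns
of $M$ are dependent, which gives an exact relation between $\pd$ and $\ed$.
It then suffices to know the probability of such a dependency \emph{up to an
error that is small compared with $\pd$}. The dependencies that are hard to
bound in absolute terms are those involving nearly all columns, and these
are easy to compare with $\pd$. Indeed, in their presence only a small
fraction of the columns can lie outside the span of the others, while the
last column does so at least half of the time. This is
inequality~(\ref{long}) below. It replaces both the appeal to \cite{KKS} and
the analysis of ranks.

The ingredients have well-known antecedents. Lemma~\ref{short} is a version
of Koml\'os' union bound; see \cite[Chapter~14.2]{Bol},
\cite[Section~3.1]{KKS} and \cite[Lemma~2.3]{VZ}. We prove it in full, with
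a cutoff that makes the summation easy. That a proper subspace contains at
most half of the cube's vertices is the simplest case of an observation of
Odlyzko \cite{Odl}. Extending a dependent family by random vectors outside
its span is the usual way to reduce the singularity problem to hyperplanes
\cite{KKS,TV}. Our averaging over columns is closest to an argument of
Rudelson \& Vershynin \cite{RV}, in the form given by Ferber, Kwan \&
Sauermann \cite[Lemma~2.1]{FKS}. They count the vectors that lie in the span
of the others, whereas we count those that do not.

Section~\ref{sec:LO} contains the Littlewood--Offord lemma and the union
bound. Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and
Section~\ref{sec:small} illustrates the exact relation for $d=2$ and $d=3$.

\medskip
\noindent\textbf{Some definitions.}\\
Throughout, $M$ is uniform in $\{0,1\}^{d\times d}$ and has columns
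$\vec m_1,\dots,\vec m_d$. Linear algebra is over $\reals$. We write $M_I$
for the submatrix formed by the columns with indices in $I$, and $M_{J,I}$
for its restriction to the rows with indices in $J$.

A \emph{circuit} of $M$ is an inclusion-minimal set
$I\subseteq\{1,\dots,d\}$ for which the family $(\vec m_i)_{i\in I}$ is
linearly dependent. By minimality, $M_I$ then has rank $|I|-1$, and its
kernel is spanned by a vector without zero entries. In particular, each
column of $M_I$ lies in the span of the others.

In Sections~\ref{sec:LO} and~\ref{sec:proof} we assume that $d$ is large and
put
\[
\eps\ :=\ \frac{16}{\log_2 d}.
\]
A circuit $I$ is \emph{short} if $3\le|I|\le(1-\eps)d$, and \emph{long} if
$|I|>(1-\eps)d$.

\section{The Littlewood--Offord lemma and short circuits}
\label{sec:LO}

Sperner's theorem \cite{Spe} says that a family of subsets of a $k$-set,
none of which contains another, has at most $\binom{k}{\lfloor k/2\rfloor}$
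members. We recall how Erd\H{o}s \cite{Erd} derived the Littlewood--Offord
lemma from it.

\begin{lemma}[Littlewood--Offord, Erd\H{o}s]\label{LO}
If $\vec a\in\reals^k$ has no zero entry and $\vec x$ is uniform in
$\{0,1\}^k$, then
\[
\Prob{\vec a^t\vec x=0}\ \le\ \rho_k\ :=\ 2^{-k}\binom{k}{\lfloor k/2\rfloor}.
\]
For $k\ge3$ we have $\rho_k\le\frac38$ and $\rho_k\le k^{-1/2}$.
\end{lemma}

\begin{proof}
Replace $x_i$ by $1-x_i$ whenever $a_i<0$. The equation becomes
$\sum_i|a_i|x_i=s$ for some constant $s$. The support of one solution cannot
contain that of another, so Sperner's theorem gives the first claim.

The numerical bounds follow from
\[
\rho_{2j-1}\ =\ \rho_{2j}\ =\ \prod_{i=1}^j\frac{2i-1}{2i}.
\]
This product is at most $\frac12\cdot\frac34$ for $j\ge2$, and its square is
at most $\prod_{i=1}^j\frac{2i-1}{2i}\cdot\frac{2i}{2i+1}=\frac1{2j+1}$.
\end{proof}

\begin{lemma}\label{short}
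The probability that $M$ has a short circuit is $o(2^{-d})$.
\end{lemma}

\begin{proof}
If $I$ is a circuit of size $k$, then the row space of $M_I$ is spanned by
$k-1$ of its rows. Let $J$ be the set of their indices. Then
\begin{enumerate}
\item[(a)] the kernel of $M_{J,I}$ is spanned by a vector $\vec a$ without
zero entries, and
\item[(b)] the other $d-k+1$ rows of $M_I$ are orthogonal to $\vec a$.
\end{enumerate}
Now fix any sets $I$ and $J$ of sizes $k$ and $k-1$, and condition on a
value of $M_{J,I}$ that satisfies~(a). This determines $\vec a$ up to a
scalar, while the other rows of $M_I$ remain independent and uniform. By
Lemma~\ref{LO}, the conditional probability of (b) is at most
$\rho_k^{\,d-k+1}\le\rho_k^{\,d-k}$. Hence $M$ has a circuit of size $k$
with probability at most
\[
t_k\ :=\ \binom dk\binom d{k-1}\rho_k^{\,d-k}.
\]
The two bounds on $\rho_k$, together with $d^{\eps}=2^{16}$, give
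\begin{align*}
t_k\ &\le\ d^{2\sqrt d}\,\bigl(\tfrac38\bigr)^{d-\sqrt d}
\ =\ \bigl(\tfrac38+o(1)\bigr)^d
&&\text{for }3\le k\le\sqrt d,\\
t_k\ &\le\ 4^d\,\bigl(d^{-1/4}\bigr)^{\eps d}\ =\ 4^{-d}
&&\text{for }\sqrt d<k\le(1-\eps)d.
\end{align*}
There are at most $d$ values of $k$, so the sum is $o(2^{-d})$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

Let $V$ be the span of $\vec m_1,\dots,\vec m_{d-1}$, and let $q$ be the
probability that these $d-1$ columns are linearly dependent. A circuit of
size one is a zero column, and a circuit of size two is a pair of equal
columns. Therefore $q=\Prob{T\cup S\cup L}$ for the events
\begin{align*}
T\ &:=\ \{\text{the points }\vec 0,\vec m_1,\dots,\vec m_{d-1}
\text{ are not all distinct}\},\\
S\ &:=\ \{\text{some subset of }\{1,\dots,d-1\}\text{ is a short circuit}\},\\
L\ &:=\ \{\text{some subset of }\{1,\dots,d-1\}\text{ is a long circuit}\}.
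\end{align*}
Lemma~\ref{short} gives $\Prob{S}=o(2^{-d})$. We need three more facts:
\begin{align}
\pd\ &=\ q+(1-q)\,\frac{\ed}{2^d},\label{exact}\\
\Prob{T}\ &=\ \frac{d^2}{2^{d+1}}+O(d\,2^{-d}),\label{trivial}\\
\Prob{L}\ &\le\ 2\eps\,\pd.\label{long}
\end{align}

\begin{itemize}
\item
If the first $d-1$ columns are dependent, then $M$ is singular. Conditioned
on their being linearly independent, they form a uniformly distributed set
$G\in\gd$, since every $G$ has $(d-1)!$ orderings. In that case $M$ is
singular exactly when $\vec m_d\in V$, which for given $G$ has probability
$v(G)/2^d$. This proves~(\ref{exact}).

\item
As in the birthday problem,
\[
\Prob{T}\ =\ 1-\prod_{i=1}^{d-1}\Bigl(1-\frac{i}{2^d}\Bigr)
\ =\ \binom d2 2^{-d}+O(d^4\,4^{-d}),
\]
which proves~(\ref{trivial}).

\item
For $1\le i\le d$, let $F_i$ be the event that $M$ has a long circuit and
$\vec m_i$ is \emph{not} in the span of the other columns. Permuting the
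columns shows that all $F_i$ have the same probability. If any of them
occurs, then $M$ is singular and has a long circuit $I$. As $F_i$ fails for
every $i\in I$, fewer than $\eps d$ of the events occur together. Taking the
expectation of their number, we get
\[
d\,\Prob{F_d}\ =\ \sum_{i=1}^d\Prob{F_i}\ \le\ \eps d\,\pd.
\]

On the other hand, fix the first $d-1$ columns so that $L$ holds. The proper
subspace $V$ misses some coordinate vector $\vec e_j$, so it contains at most
one endpoint of each cube edge parallel to $\vec e_j$. Thus
$\vec m_d\notin V$ with probability at least $\frac12$, and then $F_d$
occurs. Together the two bounds prove~(\ref{long}):
\[
\tfrac12\Prob{L}\ \le\ \Prob{F_d}\ \le\ \eps\,\pd.
\]
\end{itemize}

It remains to combine these facts. From $\pd\ge\Prob{T}$ and (\ref{trivial})
we see that $d\,2^{-d}=O(\eps\pd)$. Since
$\Prob{T}\le q\le\Prob{T}+\Prob{S}+\Prob{L}$, it follows that
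\begin{equation}\label{q}
q\ =\ \frac{d^2}{2^{d+1}}+O(\eps\pd).
\end{equation}
In particular $q=O(\eps)$, simply because $\pd\le1$. By (\ref{exact}) and
(\ref{q}),
\[
\pd\,(1+O(\eps))\ =\ \frac{d^2}{2^{d+1}}+(1-q)\,\frac{\ed}{2^d}
\ =\ \left(\frac{d^2}{2^{d+1}}+\frac{\ed}{2^d}\right)(1+O(\eps)).
\]
As $\eps=16/\log_2d$, this is Theorem~\ref{main}.\qed

\section{Examples in small dimensions}
\label{sec:small}

The identity (\ref{exact}) holds for every $d\ge2$, so it can be checked by
hand. For $d=2$ we have $q=\frac14$ and $E(2)=2$.

For $d=3$, any two distinct nonzero $0/1$-vectors are independent, so
$|\gd|=21$ and $q=1-\frac{7\cdot6}{64}=\frac{11}{32}$. Each of the six planes
$x_i=0$ and $x_i=x_j$ contains four vertices and is spanned by three members
of $\gd$. The remaining three members span the planes $x_i+x_j=x_k$, which
contain three vertices each. Hence
$E(3)=(18\cdot4+3\cdot3)/21=\frac{27}{7}$.
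\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
d & |\gd| & q & \ed & q+(1-q)2^{-d}\ed\\
\hline
2 & 3 & 1/4 & 2 & 10/2^4\\
3 & 21 & 11/32 & 27/7 & 338/2^9
\end{array}
\]
The numerators $10$ and $338$ agree with the numbers of singular matrices
listed in \cite[Section~4]{VZ}.

\end{document}
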